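\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hF}{\widehat{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\title[Mean exit time from an interval]{Mean exit time from an interval for L\'evy processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

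\begin{document}

\begin{abstract}
We give a short proof of Grzywny's two-sided estimate of the mean exit time of a L\'evy process from a bounded interval in terms of the ladder height renewal functions.
It uses only the Wiener--Hopf factorization and the strong Markov property.
The scaling and zero mean assumptions are not needed: the estimate holds, with constants $1/24$ and $2$, for every L\'evy process which is not compound Poisson.
As a consequence, the product of the two renewal functions is comparable with the reciprocal of Pruitt's function.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The mean exit time from a domain serves as a barrier in the potential theory of jump processes, so one wants to know its size up to the boundary. On the real line the half-line is well understood through fluctuation theory. We show that the bounded interval can be reduced to the half-line by restarting the process once.

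Let $X$ be a L\'evy process in $\R$, with c\`adl\`ag paths, which is not compound Poisson. We write $\P^x$ for its law when $X_0=x$, put $\P=\P^0$, and let
$$\tau_{(a,b)}=\inf\{t>0:X_t\notin(a,b)\}.$$
Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\E^x\tau_{(0,R)}\approx \hV(x)V(R-x),\qquad 0<x<R.
\end{equation}
Here $V$ and $\hV$ are the renewal functions of the ascending and descending ladder height processes, defined in Section \ref{sec:fluctuation}. The sign $\approx$ indicates that the quotient of the two sides lies between two positive absolute constants.

For symmetric processes \eqref{eq:intro} is due to Grzywny and Ryznar \cite[Proposition 3.5]{GR}. Grzywny \cite[Theorem 9]{G} proved it without symmetry, assuming that $\E X_1=0$ and that the characteristic exponent $\psi$ satisfies, for some $\alpha>1$ and $\theta>0$,
\begin{equation}\label{eq:WLSC}
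\Re\psi(\lambda\xi)\geq\theta\lambda^\alpha\Re\psi(\xi),\qquad \lambda\geq1,\ \xi>0.
\end{equation}
His upper constant is $2$ and his lower constant depends on $\alpha$ and $\theta$. The results of \cite{G} were applied to hitting probabilities in \cite{GLM}. We know of no other proof of the non-symmetric estimate.

The difficulty lies in the lower bound. In \cite{GR} and \cite{G} one starts from the probability of staying in the half-line up to a suitably chosen time $t$, and subtracts the probability of leaving the interval through its far end. The two terms have to be estimated separately, and the first has to beat the second. In \cite{G} this takes heat kernel estimates, scaling of the ladder exponents and of the renewal functions, the bounds on suprema of Kwa\'snicki, Ma\l{}ecki and Ryznar \cite{KMR}, Vigon's equation, Silverstein's theorem on the harmonicity of $\hV$, and Pruitt's estimates \cite{P}.

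We keep the idea of subtracting the paths which reach the far end, but apply it to a different event: at an exponential time the process has not left the half-line \emph{and is close to its running infimum}. The Wiener--Hopf factorization gives the probability of this event exactly, and subadditivity shows that the paths to be subtracted carry at most half of it (Proposition \ref{prop:lower}). Hence no time has to be chosen, and none of the tools just listed is required. Our upper bound is the one of \cite[Proposition 3.5]{GR} and \cite[Proposition 4]{G}, written at an exponential time. The use of the factorization together with the Markov property in two-sided exit problems is classical; see for instance \cite{KKVK}, where it leads to exact identities.

The following notation is needed only for the applications in Section \ref{sec:renewal}. We have $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$ with
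$$\psi(\xi)=\sigma^2\xi^2-i\gamma\xi-\int_\R\big(e^{i\xi y}-1-i\xi y\mathbf{1}_{(-1,1)}(y)\big)\nu(dy),$$
where $\nu$ is the L\'evy measure, and for $r>0$ we set
$$h(r)=\frac{\sigma^2}{r^2}+\int_\R\Big(1\wedge\frac{y^2}{r^2}\Big)\nu(dy),\qquad
b_r=\gamma+\int_\R y\big(\mathbf{1}_{(-r,r)}(y)-\mathbf{1}_{(-1,1)}(y)\big)\nu(dy).$$

\section{Fluctuation theory}\label{sec:fluctuation}

Let $(L^{-1}_s,H_s)$ be the ascending ladder process of $X$, with $H_s=\infty$ after killing. We normalize the local time as in \cite{G}, so that the Laplace exponent of this process is
$$\kappa(q,\lambda)=\exp\left(\int_0^\infty\int_{[0,\infty)}\big(e^{-t}-e^{-qt-\lambda y}\big)\,\P(X_t\in dy)\,\frac{dt}{t}\right).$$
For $x\geq0$ and $q>0$ put
$$V(x)=\int_0^\infty\P(H_s\leq x)\,ds,\qquad V_q(x)=\int_0^\infty\E\big[e^{-qL_s^{-1}};\,H_s\leq x\big]\,ds.$$
By monotone convergence $V_q(x)\uparrow V(x)$ as $q\downarrow0$. A hat marks the same objects for the dual process $-X$.

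Fix $q>0$ and let $\ee$ be an exponential time of rate $q$, independent of $X$. Under $\P$ we define
$$N=-\inf_{t\leq\ee}X_t,\qquad Y=X_\ee-\inf_{t\leq\ee}X_t,$$
and
$$F(x)=\P\Big(\sup_{t\leq \ee}X_t\leq x\Big),\qquad \hF(x)=\P(N\leq x).$$
We use the Wiener--Hopf factorization in the following textbook form. The variables $N$ and $Y$ are independent, and $Y$ has the law of $\sup_{t\leq\ee}X_t$ \cite[Proposition VI.3 and Theorem VI.5]{B}. That is,
\begin{equation}\label{eq:WH}
\P(N\leq x,\,Y\leq y)=\hF(x)F(y),\qquad x,y\geq0.
\end{equation}
Moreover $F=\kappa(q,0)V_q$, $\hF=\widehat\kappa(q,0)\hV_q$ and $\kappa(q,0)\widehat\kappa(q,0)=q$ \cite[formulas (VI.8) and (VI.3)]{B}. Therefore
\begin{equation}\label{eq:limit}
q^{-1}\hF(x)F(y)=\hV_q(x)V_q(y)\ \uparrow\ \hV(x)V(y)\qquad\text{as } q\downarrow0.
\end{equation}

If $T$ is a stopping time of $X$, then $\P(T=\ee)=0$. On $\{T<\ee\}$ we consider the variables $N$ and $Y$ of the process restarted at $T$, namely
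\begin{equation}\label{eq:restart}
N'=X_T-\inf_{T\leq t\leq\ee}X_t,\qquad Y'=X_\ee-\inf_{T\leq t\leq\ee}X_t.
\end{equation}
By the strong Markov property and the lack of memory of $\ee$, conditionally on $\{T<\ee\}$ and on the path up to time $T$, the pair $(N',Y')$ has the law \eqref{eq:WH}.

The next lemma is the well-known subadditivity of renewal functions.

\begin{lemma}\label{lem:sub}
The functions $F$ and $\hF$ are subadditive. In particular, $F(x)\leq nF(x/n)$ and $\hF(x)\leq n\hF(x/n)$ for $x\geq0$ and $n=1,2,\dots$
\end{lemma}

\begin{proof}
Let $x,y\geq0$ and $T=\inf\{t>0:X_t<-x\}$. If $x<N\leq x+y$, then almost surely $T<\ee$, and $N'\leq y$ because $X_T\leq-x$. Hence $\hF(x+y)-\hF(x)\leq\hF(y)$. For $F$ we apply this to $-X$.
\end{proof}

\section{Main results}

We first bound, from above and from below, the probability that $X$ stays in an interval up to time $\ee$. The estimate of the mean exit time then follows by letting $q\downarrow0$.

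\begin{proposition}\label{prop:upper}
For $a,b>0$ we have
$$\P(\tau_{(-a,b)}>\ee)\leq\hF(a)F(a+b).$$
\end{proposition}

\begin{proof}
If $\tau_{(-a,b)}>\ee$, then $N\leq a$ and $Y=X_\ee+N\leq a+b$. Now use \eqref{eq:WH}.
\end{proof}

The lower bound rests on one observation. A path which climbs high, ends low and never goes below $-a$ must afterwards descend by more than half of the distance available to it. By subadditivity, such descents carry at most half of the probability of all admissible ones.

\begin{proposition}\label{prop:lower}
If $a,s>0$ and $b>a+2s$, then
$$\P(-a\leq X_t<b\text{ for all }t\leq\ee)\geq\tfrac12\,\hF(a)F(s).$$
\end{proposition}

\begin{proof}
Let $A=\{N\leq a,\,Y\leq s\}$ and $T=\inf\{t>0:X_t\geq b\}$. The event in the statement contains $A\cap\{T>\ee\}$, and $\P(A)=\hF(a)F(s)$ by \eqref{eq:WH}. So it is enough to show that
\begin{equation}\label{eq:half}
\P(A,\,T<\ee)\leq\tfrac12\,\hF(a)F(s).
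\end{equation}
We restart the process at $T$ as in \eqref{eq:restart} and put
$$B=\Big\{T<\ee,\ \inf_{t\leq T}X_t\geq-a\Big\},\qquad Z=X_T+a.$$
On $B$ the conditions $N\leq a$ and $N'\leq Z$ are equivalent. Hence
\begin{equation}\label{eq:super}
\E\big[\hF(Z);B\big]=\P(B,\,N'\leq Z)\leq\P(N\leq a)=\hF(a).
\end{equation}
Suppose that $A$ occurs and $T<\ee$. Then $B$ occurs, $N'\leq Z$ and $Y'\leq Y\leq s$. Since $X_\ee\leq Y\leq s$ and $X_T\geq b>a+2s$, we also have
$$N'\geq X_T-X_\ee\geq X_T-s>Z/2.$$
Using in turn the law of $(N',Y')$ and the inequality $\hF(Z/2)\geq\hF(Z)/2$ of Lemma \ref{lem:sub}, we get
\begin{align*}
\P(A,\,T<\ee)&\leq\P(B,\ Z/2<N'\leq Z,\ Y'\leq s)\\
&=F(s)\,\E\big[\hF(Z)-\hF(Z/2);B\big]\leq\tfrac12\,F(s)\,\E\big[\hF(Z);B\big].
\end{align*}
Together with \eqref{eq:super} this gives \eqref{eq:half}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a L\'evy process in $\R$ which is not compound Poisson. Then for all $0<x<R$,
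$$\frac1{24}\,\hV(x)V(R-x)\leq\E^x\tau_{(0,R)}\leq2\,\hV(x)V(R-x).$$
\end{theorem}

\begin{proof}
Put $a=x$, $b=R-x$ and $\tau=\tau_{(-a,b)}$, so that $\E^x\tau_{(0,R)}=\E\tau$. Replacing $X$ by $-X$ if necessary, we may assume that $a\leq b$. Then $a+b\leq2b$ and $a/3+2(b/4)<b$. We apply Proposition \ref{prop:upper}, and Proposition \ref{prop:lower} with $a/3$ and $b/4$ in place of $a$ and $s$, to obtain
$$\tfrac12\,\hF(a/3)F(b/4)\leq\P(\tau>\ee)\leq\hF(a)F(2b).$$
By Lemma \ref{lem:sub},
$$\tfrac1{24}\,\hF(a)F(b)\leq\P(\tau>\ee)\leq2\,\hF(a)F(b).$$
Divide by $q$ and let $q\downarrow0$. Since $q^{-1}\P(\tau>\ee)=\E\int_0^\tau e^{-qt}dt\uparrow\E\tau$, the claim follows from \eqref{eq:limit}.
\end{proof}

The processes considered in \cite{G} are not compound Poisson, and the normalization of $V$ and $\hV$ there is the same as ours. Thus Theorem \ref{thm:main} contains \cite[Theorem 9]{G}, with $1/24$ in place of the constant $C(\alpha,\theta)$.

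\section{Estimates of the renewal functions}\label{sec:renewal}

In \cite{G} a two-sided estimate of the product $V\hV$ is one of the steps towards the main theorem. Here it is a consequence of that theorem.

\begin{corollary}\label{cor:product}
If $X$ is not compound Poisson, then
$$V(r)\hV(r)\approx\frac1{h(r)+|b_r|/r},\qquad r>0.$$
\end{corollary}

\begin{proof}
By Pruitt's estimate \cite{P} the right-hand side is comparable, with absolute constants, to $\E\tau_{(-r,r)}$. Apply Theorem \ref{thm:main} with $x=r$ and $R=2r$.
\end{proof}

The lower bound in Corollary \ref{cor:product} is the first part of \cite[Corollary 5]{G}. The upper bound improves \cite[Lemma 1]{G}, which has $h(r)$ alone in the denominator. When one of the renewal functions is known, or the two coincide, the estimate \eqref{eq:intro} becomes explicit.

\begin{example}
For a symmetric process $V=\hV$ and $b_r=0$. Hence $V\approx h^{-1/2}$, and we recover the known estimate (see \cite{GR,BGR})
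$$\E^x\tau_{(0,R)}\approx\frac1{\sqrt{h(x)h(R-x)}},\qquad 0<x<R.$$
\end{example}

\begin{example}
Suppose that $X$ has no positive jumps and $\E X_1\geq0$. Then $H$ is a pure drift without killing, so $V(r)=cr$ for some $c>0$. This constant cancels when Corollary \ref{cor:product} is inserted in \eqref{eq:intro}, and we get
$$\E^x\tau_{(0,R)}\approx\frac{R-x}{xh(x)+|b_x|},\qquad 0<x<R.$$
This includes processes of bounded variation, which \eqref{eq:WLSC} rules out.
\end{example}

\begin{example}
For the Brownian motion with $\psi(\xi)=\xi^2$ we have $V(r)=\hV(r)=r$ and $\E^x\tau_{(0,R)}=x(R-x)/2$. For $X_t=t$ we have $V(r)=r$, $\hV(r)=1$ and $\E^x\tau_{(0,R)}=R-x$. So the best lower constant in Theorem \ref{thm:main} lies in $[1/24,1/2]$, and the best upper constant lies in $[1,2]$. We do not determine them.
\end{example}

\begin{thebibliography}{9}

\bibitem{B}
J.~Bertoin.
\newblock {\em L\'evy Processes}.
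\newblock Cambridge Tracts in Mathematics 121, Cambridge University Press, 1996.

\bibitem{BGR}
K.~Bogdan, T.~Grzywny, and M.~Ryznar.
\newblock Barriers, exit time and survival probability for unimodal L\'evy processes.
\newblock {\em Probab. Theory Related Fields}, 162:155--198, 2015.

\bibitem{G}
T.~Grzywny.
\newblock First exit times from a bounded interval for L\'evy processes.
\newblock arXiv:1911.05022, 2019.

\bibitem{GLM}
T.~Grzywny, \L{}.~Le\.zaj, and M.~Mi\'sta.
\newblock Hitting probabilities for L\'evy processes on the real line.
\newblock arXiv:1911.05149, 2019.

\bibitem{GR}
T.~Grzywny and M.~Ryznar.
\newblock Potential theory of one-dimensional geometric stable processes.
\newblock {\em Colloq. Math.}, 129:7--40, 2012. arXiv:1107.0745.

\bibitem{KKVK}
V.~Kadankov, T.~Kadankova, N.~Veraverbeke, and N.~Kartashov.
\newblock Two-sided exit problem for general L\'evy processes. Theory and application.
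\newblock Technical Report 0518, IAP Statistics Network, 2005.

\bibitem{KMR}
M.~Kwa\'snicki, J.~Ma\l{}ecki, and M.~Ryznar.
\newblock Suprema of L\'evy processes.
\newblock {\em Ann. Probab.}, 41(3B):2047--2065, 2013.

\bibitem{P}
W.~E. Pruitt.
\newblock The growth of random walks and L\'evy processes.
\newblock {\em Ann. Probab.}, 9(6):948--956, 1981.

\end{thebibliography}

\end{document}
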